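\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ev}{{\overline{0}}}

\begin{document}

\title{Cartan powers and equations of highest weight orbits\\ for basic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Kostant, the highest weight orbit in an irreducible representation of a semisimple Lie algebra is defined by quadrics. We obtain the counterpart of this theorem for all basic classical Lie superalgebras, all Borel subalgebras and all irreducible finite dimensional representations. As a projective superscheme, the orbit is cut out by equations of degree $3$ for $\gl(m|n)$ and of degree $4$ for $\osp(2m+1|2n)$. For $\osp(2m|2n)$, quartics cut out either the orbit or its union with its image under the outer automorphism, and degree $n+1$ is sufficient, and in general necessary, to separate the two. The bounds $3$ and $4$ are sharp and originate in the Serre relations. The homogeneous ideal itself can require generators of arbitrarily high degree, but for tensor modules of $\gl(m|n)$ it is generated by quadrics and cubics. This settles a question of Coulembier, Somberg and Sou\v cek on Cartan powers. As an application we derive a uniqueness property of Joseph-like ideals, with no restriction on the superdimension.
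\end{abstract}

\noindent\textbf{MSC 2020 :} 17B10, 17B35, 14M15, 14M30

\noindent\textbf{Keywords :} Cartan product, basic Lie superalgebra, flag supervariety, Pl\"ucker relations, Serre relations, Joseph ideal

\tableofcontents

\section{Introduction}

Let $V$ be an irreducible finite dimensional representation of a complex semisimple Lie algebra $\mg$, with highest weight vector $v$. The Cartan powers $W_k=\cU(\mg)\cdot v^{\otimes k}$ are dual to the graded pieces of the coordinate ring of the flag variety $G\cdot[v]\subset\mathbb{P}(V)$. A theorem of Kostant, see \cite{Garfinkle, Lichtenstein}, states that the ideal of this variety is generated by quadrics. Equivalently,
\begin{equation}\label{cartan}
W_k=(W_{k-1}\otimes V)\cap(V\otimes W_{k-1})
\end{equation}
holds for $k\ge3$, see also \cite{Eastwood}. This result contains the Pl\"ucker relations, and for $V=\mg$ it is the reason why the Joseph ideal is determined by its quadratic part. Its proof uses complete reducibility and a positivity property of the Casimir operator. Neither is available for Lie superalgebras.

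In their work on Joseph-like ideals, Coulembier, Somberg and Sou\v cek asked whether \eqref{cartan} nevertheless holds for Lie superalgebras, see Section 4 of \cite{CSS}. They treated the natural representation of $\osp(m|2n)$ and, under a restriction on $m-2n$ for one of their two Borel subalgebras, the adjoint representation. Quadratic Pl\"ucker relations for Grassmannians of even planes in a superspace appear in \cite{CFL, SV}. The rings $\bigoplus_k W_k^\ast$ also underlie the recent degenerations of flag supervarieties in \cite{Ahmad, AE}. We are not aware of an earlier bound on the degree of the equations which applies to arbitrary representations.

The answer to the question is negative. Equation \eqref{cartan} fails for a five dimensional representation of $\mathfrak{sl}(1|2)$, although all its tensor powers are completely reducible. Theorem 4 of \cite{CSS}, in the numbering of the arXiv version of 2012, therefore needs to be corrected. Moreover \eqref{cartan} fails at $k=n$ for the adjoint representation of $\mathfrak{psl}(n|n)$, so no bound independent of the rank holds for the generators of the ideal.

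The main result of this paper is that Kostant's theorem survives in a scheme-theoretic form. For every $V$, typical or not, and every Borel subalgebra, the orbit is cut out by cubics if $\mg=\gl(m|n)$ and by quartics if $\mg=\osp(2m+1|2n)$. Neither degree can be lowered. For $\osp(2m|2n)$ the quartics can leave one more component, the image of the orbit under the outer automorphism, and degree $n+1$ removes it. For $D(2,1;\alpha)$, $G(3)$ and $F(4)$ we obtain the bounds $3$, $8$ and $11$; we do not claim that the last two are optimal.

We start from the Casimir operator, as in the classical proof, but use it differently. We show that it attaches a $2$-cocycle on the nilradical of the Borel subalgebra to a superfluous tangent direction of the intersection of the quadrics. Such a direction can therefore only arise from a Serre relation. The degree of that relation bounds the degree of an equation which removes it.

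The paper is organized as follows. Section \ref{preli} fixes conventions and recalls the Serre relations. In Section \ref{secCartan} we state the main result, Theorem \ref{main}, and carry out the part of the proof which is common to all $\mg$. Sections \ref{secgl} and \ref{secosp} complete it for $\gl(m|n)$ and $\osp(m|2n)$. In Subsection \ref{sectensor} we also prove that for tensor modules of $\gl(m|n)$ the full ideal is generated by quadrics and cubics, see Theorem \ref{tensor}. Section \ref{secsharp} contains the examples which show that these statements are sharp. In Section \ref{secJoseph} we apply the results to Joseph-like ideals.

\section{Preliminaries and Conventions}\label{preli}

We work over $\mC$ and set $\mN=\{0,1,2,\dots\}$. Submodules and ideals are $\mathbb{Z}_2$-graded, and $\odot^k$ denotes the super symmetric power. For the structure theory we refer to \cite{CW}.

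Throughout, $\mg$ is one of $\gl(m|n)$, $\osp(m|2n)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$. Irreducible representations of $\mathfrak{sl}(m|n)$ and $\mathfrak{psl}(n|n)$ come from $\gl(m|n)$ with the same Cartan powers, so they are covered as well. We fix an even non-degenerate invariant form $(\cdot,\cdot)$ and a Cartan subalgebra $\mh$, and write $h_\mu\in\mh$ for the element dual to $\mu\in\mh^\ast$. An arbitrary positive system $\Delta^+$ gives $\mg=\mn^-+\mh+\mn$ and $\mb=\mh+\mn$. For $\alpha\in\Delta^+$ we choose root vectors $X_\alpha\in\mn$ and $Y_\alpha\in\mn^-$ with $(X_\alpha,Y_\alpha)=1$.

Let $V$ be an irreducible finite dimensional representation with $\mb$-highest weight vector $v$ of weight $\lambda$. Changing the parity of $V$ if necessary, we assume that $v$ is even. Let $\mathfrak{p}=\mathfrak{l}+\fu$ be the standard parabolic subalgebra whose Levi factor $\mathfrak{l}$ has as simple roots those orthogonal to $\lambda$, and let $\fu^-$ be the opposite nilradical. If $\gamma$ is a sum of simple roots, its \emph{depth} $|\gamma|$ is the number of summands which are not orthogonal to $\lambda$.

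\begin{lemma}\label{levi}
The stabilizer of $\mC v$ is $\mathfrak{p}$. Every even root orthogonal to $\lambda$ is a root of $\mathfrak{l}$.
\end{lemma}
\begin{proof}
For $\alpha$ simple, $Y_\alpha v$ is annihilated by $\mn$, and hence is zero, precisely when $(\lambda,\alpha)=0$. If $\beta\in\Delta^+$ is not simple, then $\beta=\alpha+\beta'$ with $\alpha$ simple and $[X_\alpha,X_{\beta'}]\ne0$. By invariance of the form, $[Y_\beta,X_\alpha]$ and $[Y_\beta,X_{\beta'}]$ are non-zero. So $Y_\beta v=0$ implies $Y_{\beta'}v=Y_\alpha v=0$, and the first claim follows by induction on the height. The second follows by restriction to $\mathfrak{sl}(2)$.
\end{proof}

For $\gl(m|n)$, $\osp(2m+1|2n)$ and $\osp(2m|2n)$ we use the usual orthogonal basis $\epsilon_1,\dots,\epsilon_m,\delta_1,\dots,\delta_n$ of $\mh^\ast$, with $(\epsilon_i,\epsilon_i)=1=-(\delta_j,\delta_j)$. Its elements are called \emph{letters}, of type $\epsilon$ or $\delta$. Positive systems containing the standard even positive roots correspond to \emph{words}, that is, shuffles of $\epsilon_1\cdots\epsilon_m$ and $\delta_1\cdots\delta_n$. A root $e-e'$ is positive if $e$ precedes $e'$, and all roots of the form $e+e'$, $e$, $2e$ are positive. For $\osp(2m|2n)$ the letter $\epsilon_m$ may also be replaced by $-\epsilon_m$, which has no effect if it is the last letter. This replacement is induced by an outer automorphism $\sigma$ which preserves $\mh$ and $\mb_\ev$.

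We write weights as $\mu=\sum_e\mu_e\,e$, summing over the letters. Dominance for $\mg_\ev$ gives
\begin{equation}\label{dominant}
\lambda_e-\lambda_{e'}\in\mN\quad\mbox{if $e$ precedes $e'$ and both have the same type.}
\end{equation}
In the orthosymplectic cases also $\lambda_e\ge0$, except for the letter $\pm\epsilon_m$ of $\osp(2m|2n)$, where $\lambda_{\epsilon_{m-1}}\ge|\lambda_{\epsilon_m}|$.

The exchange of two adjacent letters $e,e'$ of different type is an odd reflection. If $\lambda_e+\lambda_{e'}=0$, the highest weight vector of $V$ does not change. Otherwise we call the exchange \emph{effective}. In that case the coefficient in the highest weight of the letter moving left increases by $1$ and that of the other letter decreases by $1$.

Finally we need the presentation of $\mn$. For the classical series it goes back to \cite{Yamane}. The complete list of relations is in Section 3.2 of \cite{Zhang}, and we record only their weights.

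\begin{theorem}[\cite{Zhang}]\label{serre}
The algebra $\mn$ is generated by the simple root vectors subject to homogeneous relations. Their weights, called the \emph{Serre weights}, are as follows.
\begin{enumerate}
\item For $\gl(m|n)$ they have height at most $3$, apart from the weights $e_1+e_2-e_3-e_4$ of height $4$, where $e_1e_2e_3e_4$ are consecutive letters and $e_2,e_3$ have different type.
\item For the orthosymplectic algebras they have height at most $4$, with the following exceptions for $\osp(2m|2n)$, up to $\sigma$. A word ending in $\delta_{n-1}\epsilon_m\delta_n$ gives the weight $2\delta_{n-1}+\epsilon_m-\delta_n$ of height $6$. A word ending in $e\,\epsilon_{m-1}\epsilon_m\delta_n$ gives the weight $e+\epsilon_{m-1}+\epsilon_m-\delta_n$ of height $7$. Both contain the simple root $\epsilon_m-\delta_n$ three times.
\item For $D(2,1;\alpha)$, $G(3)$ and $F(4)$ they have height at most $3$, $8$ and $11$ respectively.
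\end{enumerate}
\end{theorem}

\section{The Cartan powers and their equations}\label{secCartan}

We set $W_k=\cU(\mg)\cdot v^{\otimes k}\subset\odot^kV$ and $I_k=W_k^\perp\subset\odot^kV^\ast$. In general $W_k$ is not irreducible. Since $W_{j+k}\subset W_j\otimes W_k$, the sum $I=\bigoplus_kI_k$ is an ideal of $\odot V^\ast$, the ideal of the highest weight orbit. For $d\ge2$ let $J^d$ be the ideal generated by $I_d$. For $k\ge d$, the annihilator of its component of degree $k$ is
\[
\beta^d_k=\bigcap_{i=0}^{k-d}V^{\otimes i}\otimes W_d\otimes V^{\otimes(k-d-i)}\;\supset\;W_k.
\]
Thus \eqref{cartan} holds if and only if $I$ has no minimal generator of degree $k$.

\begin{definition}
The orbit is \emph{cut out in degree $d$} if $I$ and $J^d$ define the same closed subscheme of $\mathbb{P}(V)$, that is, if $\beta_k^d=W_k$ for all large $k$.
\end{definition}

Our main result is the following.

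\begin{theorem}\label{main}
For every Borel subalgebra of $\mg$ and every irreducible finite dimensional representation $V$, the highest weight orbit is cut out in degree $d(\mg)$, where
\[
\begin{array}{c|cccccc}
\mg&\gl(m|n)&\osp(2m+1|2n)&\osp(2m|2n)&D(2,1;\alpha)&G(3)&F(4)\\ \hline
d(\mg)&3&4&\max(4,n+1)&3&8&11
\end{array}
\]
If $\mg=\osp(2m|2n)$ and the orbit is not cut out in degree $4$, then $\sigma$ is implemented by an even linear automorphism $s$ of $V$, and $\beta^4_k=W_k+sW_k$ for all large $k$.
\end{theorem}

In the rest of this section we reduce the theorem to two questions about roots and weights. This already proves it for the exceptional algebras. We introduce
\[
T=\mC v+\mg\cdot v=\mC v\oplus\fu^-\cdot v\qquad\mbox{and}\qquad T_d=\{w\in V\,|\,v^{d-1}w\in W_d\},
\]
where $v^{d-1}w$ is the sum of the $d$ tensors with one factor $w$ and all other factors $v$. These are $\mb$-modules. Contraction with the coefficient of $v$ shows that $T\subset T_d\subset T_j$ for $2\le j\le d$. By a \emph{$d$-point} we mean a non-zero $w\in V_\ev$ such that $\mC w$ is stable under $\mb_\ev$ and $w^{\otimes d}\in W_d$. Every $d$-point is a $2$-point.

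\begin{lemma}\label{reduction}
Let $I'$ be a homogeneous $\mg$-stable ideal with $J^d\subset I'\subset I$, and regard $I'/J^d$ as a finitely generated module over the polynomial ring $\odot V_\ev^\ast$.
\begin{enumerate}
\item If $I'/J^d$ is infinite dimensional, its support contains a $d$-point.
\item If $T_d=T$, the support does not contain $v$.
\end{enumerate}
In particular, the orbit is cut out in degree $d$ if $T_d=T$ and all $d$-points lie in $\mC v$.
\end{lemma}
\begin{proof}
The support is a closed cone inside the zero set $\{w\in V_\ev\,|\,w^{\otimes d}\in W_d\}$ of $J^d$. It is stable under the Zariski closure of the group generated by $\exp\mb_\ev$, which is connected and solvable. Borel's fixed point theorem gives (1).

For (2), let $\widehat\cO$ be the completion of $\odot V^\ast$ at $v$. The differential of $f\in I_d$ at $v$ is proportional to $w\mapsto\langle f,v^{d-1}w\rangle$. So the cotangent space of $\widehat\cO/J^d\widehat\cO$ is $T_d^\ast=T^\ast$, and this ring is a quotient of the power series superalgebra $\mC[[T^\ast]]$. On the other hand, $I$ vanishes along the formal map $(t,y)\mapsto e^t\exp(y)v$ from $\mC\oplus\fu^-$ to $V$. Its differential is an isomorphism onto $T$ by Lemma \ref{levi}. The composition
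\[
\mC[[T^\ast]]\twoheadrightarrow\widehat\cO/J^d\widehat\cO\twoheadrightarrow\widehat\cO/I\widehat\cO\to\mC[[(\mC\oplus\fu^-)^\ast]]
\]
is therefore an isomorphism. Hence $J^d\widehat\cO=I\widehat\cO$, and (2) follows by faithful flatness of completion.
\end{proof}

\subsection{The tangent space}

\begin{lemma}\label{necessary}
Let $w\in T_d\setminus T$ have weight $\lambda-\gamma$. Then $|\gamma|>d$ and $(\lambda,\gamma)=0$. Moreover
\begin{equation}\label{powers}
\sum_e\gamma_e\,(\lambda,e)^{j-1}=0
\end{equation}
holds for $2\le j\le d$ if $\mg=\gl(m|n)$, and for even $j$ in this range if $\mg$ is orthosymplectic.
\end{lemma}
\begin{proof}
Write $v^{d-1}w=Y\cdot v^{\otimes d}$ with $Y\in\cU(\fu^-)$ of weight $-\gamma$. The PBW degree $r$ of $Y$ is at most $|\gamma|$, and $r\ge2$ because $w\notin T$. Suppose $r\le d$. Project the first $r$ tensor factors to $V/\mC v$ and take the coefficient of $v$ in the others. This kills $v^{d-1}w$. It maps $Y\cdot v^{\otimes d}$ to the symbol of $Y$ in $\odot^r\fu^-\subset\otimes^r(V/\mC v)$, which is not zero. Hence $|\gamma|\ge r>d$.

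Now let $C\in\otimes^j\mg$ be an even invariant tensor, with $j\le d$. We view its component in $\otimes^j\mh$ as a function $\bar C$ of $j$ weights. Acting factorwise, $C$ commutes with $\mg$ on $\otimes^jV$, so it acts on $W_j$ by the scalar $\bar C(\lambda,\dots,\lambda)$. Apply this to $v^{j-1}w$, take the coefficient of $v$ in the first $j-1$ factors and project the last factor to $V/T$. Only the summand $v^{\otimes(j-1)}\otimes w$ contributes, and we find
\[
\bar C(\lambda,\dots,\lambda,\lambda-\gamma)=\bar C(\lambda,\dots,\lambda).
\]
For the tensor dual to the invariant form this says $(\lambda,\gamma)=0$. For the tensor dual to $\mathrm{str}(x_1\cdots x_j)$ in the natural representation it says $\mathrm{str}(h_\lambda^{j-1}h_\gamma)=0$. This is \eqref{powers} whenever the matrix $h_\lambda^{j-1}$ belongs to $\mh$.
\end{proof}

The tensor dual to the invariant form is
\[
\Omega=\Omega_\mh+\sum_{\alpha\in\Delta^+}\left(Y_\alpha\otimes X_\alpha\pm X_\alpha\otimes Y_\alpha\right),
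\]
with $\Omega_\mh\in\mh\otimes\mh$ and the minus sign for odd $\alpha$. It acts on $W_2$ by $(\lambda,\lambda)$. The next lemma is the central step of the proof.

\begin{lemma}\label{cocycle}
Let $w\in T_2\setminus T$ have weight $\lambda-\gamma$ and satisfy $\mn\cdot w\subset T$. Then $\gamma$ is a Serre weight.
\end{lemma}
\begin{proof}
Since $w\notin T$, the weight $\gamma$ is neither zero nor a simple root. To suppress signs we extend scalars to a Grassmann algebra, multiply $w$ by an odd parameter if it is odd, and let $x,y,z$ denote even elements. Define $c:\mn\to\fu^-$ by $x\cdot w\equiv c(x)\cdot v$ modulo $\mC v$, and put
\[
B(x,y)=(c(x),y)\qquad\mbox{for }x\in\mn,\ y\in\fu.
\]

By Lemma \ref{necessary} we have $(\lambda,\gamma)=0$, so
\[
\big(\Omega-(\lambda,\lambda)\big)(v\otimes w)=\sum_{X_\alpha\in\fu}Y_\alpha v\otimes X_\alpha w.
\]
The operator on the left commutes with the flip and kills $v\otimes w+w\otimes v$. The right-hand side is therefore antisymmetric. Projecting both factors to $T/\mC v\cong\fu^-$, we see that $B$ is antisymmetric on $\fu\times\fu$. We extend it to an antisymmetric form on $\mn$ which vanishes on $(\mn\cap\mathfrak{l})\times(\mn\cap\mathfrak{l})$.

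From $[x,y]w=x(yw)-y(xw)$ we obtain $c([x,y])\equiv[x,c(y)]-[y,c(x)]$ modulo $\mathfrak{p}$. Pairing with $z\in\fu=\mathfrak{p}^\perp$ gives $B([x,y],z)=B(x,[y,z])-B(y,[x,z])$, or
\[
B([x,y],z)+B([y,z],x)+B([z,x],y)=0.
\]
This identity is trivial when all three arguments lie in $\mn\cap\mathfrak{l}$. Hence $B$ is a $2$-cocycle on $\mn$. It defines a central extension of $\mn$ by a line of weight $\gamma$.

Suppose that $\gamma$ is not a Serre weight. For reasons of weight, the lifts of the simple root vectors then satisfy all defining relations of $\mn$. So the extension splits, compatibly with weights. This means that $B(x,y)=(Z,[x,y])$ for some $Z\in\mg$ of weight $-\gamma$, possibly zero. It follows that $c(x)+[x,Z]\in\fu^\perp=\mathfrak{p}$, so $\mn\cdot(w+Zv)\subset\mC v$. As $\gamma$ is not simple, every simple root vector annihilates $w+Zv$. Irreducibility of $V$ gives $w=-Zv\in T$, a contradiction.
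\end{proof}

\begin{corollary}\label{tangent}
If $T_d\ne T$, there is a Serre weight $\gamma$ which satisfies all conclusions of Lemma \ref{necessary}.
\end{corollary}
\begin{proof}
Apply both lemmas to a weight vector which represents a non-zero $\mn$-invariant of $T_d/T$.
\end{proof}

\subsection{The fixed points}

\begin{lemma}\label{points}
Let $w$ be a $d$-point of weight $\mu$. Then $(\mu,\mu)=(\lambda,\lambda)$, and $\mC w$ is stable under a Borel subalgebra $\mb'$ with even part $\mb_\ev$. For any such $\mb'$, let $S$ be the set of roots of $\mb$ which are not roots of $\mb'$. Then
\begin{equation}\label{distinct}
2(\lambda-\mu)\mbox{ is a sum of distinct elements of }S,
\end{equation}
and $S$ has at least $2d$ elements if $\mu\ne\lambda$.
\end{lemma}
\begin{proof}
Compare the weights of both factors in $\Omega(w\otimes w)=(\lambda,\lambda)\,w\otimes w$. This gives $(\mu,\mu)=(\lambda,\lambda)$ and $Y_\alpha w\otimes X_\alpha w=0$ for all $\alpha$. So the stabilizer $\mathfrak{q}\supset\mb_\ev$ of $\mC w$ contains $\mg_\alpha$ or $\mg_{-\alpha}$ for every root $\alpha$.

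Choose $\mb'$ with even part $\mb_\ev$ such that $\dim(\mb'\cap\mathfrak{q})$ is maximal. Suppose that $\mg_\alpha\not\subset\mathfrak{q}$ for a simple root $\alpha$ of $\mb'$. Then $\alpha$ is odd and $\mg_{-\alpha}\subset\mathfrak{q}$. If $\alpha$ is isotropic, the odd reflection in $\alpha$ contradicts maximality. If not, $\mg_\alpha=[\mg_{2\alpha},\mg_{-\alpha}]\subset\mathfrak{q}$, again a contradiction. Hence $\mb'\subset\mathfrak{q}$.

For any such $\mb'$, write $\mg=\mn'^-+\mh+\mn'$. The subalgebra $\mathfrak{s}=\mn'\cap\mn^-$ has roots $-S$ and is purely odd, so $\cU(\mathfrak{s})$ is an exterior algebra. By the PBW theorem, $W_d=\cU(\mn'^-)\,\cU(\mathfrak{s})\cdot v^{\otimes d}$. Since $d\mu$ is the $\mb'$-highest weight of $\otimes^dV$, this forces $w^{\otimes d}\in\cU(\mathfrak{s})\cdot v^{\otimes d}$. The case $d=2$ is \eqref{distinct}. If $\mu\ne\lambda$, each tensor factor must be acted on by at least two elements of $\mathfrak{s}$, because $v$ and $w$ are both even. This proves the last claim.
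\end{proof}

The algebras $D(2,1;\alpha)$, $G(3)$ and $F(4)$ have $4$, $7$ and $8$ odd positive roots, which is less than $2d(\mg)$. For them Theorem \ref{main} now follows from Theorem \ref{serre}, Corollary \ref{tangent} and Lemmas \ref{reduction} and \ref{points}.

For the classical series we need a refinement. Let $w\notin\mC v$ be a $2$-point. The spaces $W_k$ depend only on $v$, so we may vary both $\mb$ and $\mb'$ among the Borel subalgebras with even part $\mb_\ev$ which stabilize $\mC v$ and $\mC w$ respectively. We call $(\mb,\mb')$ a \emph{minimal pair} if $S$ has the least possible size. Then $S\neq\emptyset$, and no simple root of $\mb$ lying in $S$ is orthogonal to $\lambda$, since its odd reflection would decrease $S$. This property and \eqref{distinct} remain true when $(\lambda,\mb,S)$ and $(\mu,\mb',-S)$ are interchanged.

\begin{lemma}\label{words}
The two words of a minimal pair cannot consist of the same letters.
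\end{lemma}
\begin{proof}
Suppose they do. Delete their longest common initial and final segments, and call the remaining words $u$ and $u'$. The first letter $y$ of $u'$ is preceded in $u$ by letters $z_r\cdots z_1$ of the other type, with $r\ge1$. The roots of $S$ which involve $y$ are the $r$ roots $z_t-y$. By minimality, $c=\lambda_y+\lambda_{z_1}\ne0$.

Move $y$ to the front of $u$. The remaining exchanges leading to $u'$ do not involve $y$. If all $r$ exchanges of $y$ are effective, then $\mu_y=\lambda_y+r$. The coefficient of $y$ in $2(\lambda-\mu)$ is then $-2r$, contradicting \eqref{distinct}. Therefore
\begin{equation}\label{stop}
\lambda_y+\lambda_{z_t}+t-1=0\qquad\mbox{for some }t\mbox{ with }2\le t\le r.
\end{equation}
By \eqref{dominant} the left-hand side lies in $c+\mN$. So $c$ is a negative integer.

We argue in the same way at the other end. The last letter $y'$ of $u'$ is followed in $u$ by letters $z_1'z_2'\cdots$ of the other type, and $c'=\lambda_{y'}+\lambda_{z_1'}\ne0$. Moving $y'$ to the end, we find that some $\lambda_{y'}+\lambda_{z_t'}-(t-1)\in c'-\mN$ vanishes. So $c'$ is a positive integer.

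However, $z_1y$ is the first and $y'z_1'$ the last pair of adjacent letters of different type in $u$. Hence $c-c'\in\mN$ by \eqref{dominant}, a contradiction.
\end{proof}

\section{The case of $\gl(m|n)$}\label{secgl}

\subsection{Arbitrary irreducible representations}

We prove Theorem \ref{main} for $\gl(m|n)$. By Lemma \ref{words} all $2$-points lie in $\mC v$, so it remains to show that $T_3=T$.

If not, Corollary \ref{tangent} and Theorem \ref{serre} give a weight $\gamma=e_1+e_2-e_3-e_4$ of depth $4$. Put $x_i=(\lambda,e_i)$. The depth says that $x_i\ne x_{i+1}$ for $i=1,2,3$, and \eqref{powers} reads
\[
x_1+x_2=x_3+x_4,\qquad x_1^2+x_2^2=x_3^2+x_4^2.
\]
Thus $\{x_1,x_2\}=\{x_3,x_4\}$, and so $x_1=x_3$ and $x_2=x_4$. The roots $e_1-e_3$ and $e_2-e_4$ are orthogonal to $\lambda$ and are not roots of $\mathfrak{l}$. By Lemma \ref{levi} they are odd. Since $e_2-e_3$ is odd too, $e_1,e_2$ have one type and $e_3,e_4$ the other. By \eqref{dominant}, the non-zero integers $x_1-x_2$ and $x_3-x_4$ then have opposite signs. But they are equal. This contradiction completes the proof.

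\subsection{Tensor modules}\label{sectensor}

For the irreducible summands of the tensor powers of $\mC^{m|n}$ we can control the ideal in every degree.

\begin{theorem}\label{tensor}
Let $V$ be an irreducible tensor module of $\gl(m|n)$. For every Borel subalgebra, equation \eqref{cartan} holds for all $k\ge4$. Equivalently, $I$ is generated by quadrics and cubics.
\end{theorem}

We will translate this into a statement on ordinary Grassmannians. The use of kernel bundles and Bott's theorem for such questions is classical, see e.g. \cite{Manivel}. Let $U$ be an even vector space and let $0\to R\to U\otimes\cO\to Q\to0$ be the tautological sequence on the Grassmannian of quotients of rank $r$. We write $S_\nu$ for Schur functors.

Bott's theorem, see Section 4.1 of \cite{Weyman}, attaches to $S_\alpha Q\otimes S_\beta R$ the sequence $(\alpha,\beta)-(1,2,3,\dots)$. If this sequence has a repetition, all cohomology vanishes. Otherwise there is cohomology only in the degree equal to the number of increasing pairs of entries. If $(\alpha,\beta)$ is a partition, then $H^0=S_{(\alpha,\beta)}U$.

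We call a bundle \emph{admissible} if, for some $a$, it is a direct sum of bundles $(\det Q)^a\otimes S_\beta R$ for partitions $\beta$ with $\beta_1\le a$. It is \emph{strictly admissible} if always $\beta_1<a$. Admissible bundles have no higher cohomology. They are closed under tensor products and homogeneous direct summands.

\begin{lemma}\label{vanishing}
Let $E$ be admissible. Then $H^0(E)\otimes\cO\to E$ is surjective, and its kernel $M$ satisfies $H^1(M\otimes F)=0$ for admissible $F$ and $H^1(M\otimes M\otimes F)=0$ for strictly admissible $F$.
\end{lemma}
\begin{proof}
The diagonal has a Koszul resolution with terms $\bigoplus_{|\pi|=i}S_\pi Q^\ast\boxtimes S_{\pi'}R$, see \cite{Kapranov}. Here $|\pi|$ is the size of the partition $\pi$, and its transpose satisfies $\pi'_1\le r$. The bundle $S_{\pi'}R\otimes E$ is a sum of bundles $(\det Q)^a\otimes S_\beta R$ with $\beta_1\le a+r$. These have no higher cohomology, since $a<\beta_1\le a+r$ produces a repetition. Tensoring with $E$ on the second factor and pushing forward to the first, we obtain a finite resolution
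\[
\cdots\to A_2\to A_1\to H^0(E)\otimes\cO\to E\to0,
\]
where $A_i$ is a sum of bundles $S_\pi Q^\ast$ with $|\pi|=i$. So $M^{\otimes p}$ has a resolution whose $i$-th term, for $i\ge0$, is a sum of bundles $S_\pi Q^\ast$ with $|\pi|=i+p$.

It now suffices to show, for $p=1,2$ and such $\pi$, that
\[
H^{i+1}\big(S_\pi Q^\ast\otimes(\det Q)^b\otimes S_\beta R\big)=0\qquad\mbox{if }\beta_1\le b-p+1.
\]
The entries of Bott's sequence are $b-\pi_l-(r+1-l)$ and $\beta_j-r-j$. The first is smaller than the second only if $j\le\pi_l-l+\beta_j-b\le\pi_l-p$. The number of increasing pairs is thus at most $\sum_l\max(\pi_l-p,0)\le i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
The tensor powers of $\mC^{m|n}$ are completely reducible. Their irreducible summands are the non-zero modules $S_\nu\mC^{m|n}$, which are pairwise non-isomorphic, see \cite{BR, Sergeev}. The highest weight for a given word is found as follows, see Section 2.4 of \cite{CW}. Read the word from left to right, removing the first remaining row of $\nu$ for each letter $\epsilon$ and the first remaining column for each letter $\delta$. The lengths of these strips are the coefficients of $\lambda$.

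So if $V=S_\nu\mC^{m|n}$, then $W_k=S_{\nu[k]}\mC^{m|n}$, where $\nu[k]$ is obtained by multiplying the lengths of all strips by $k$. As the weight $k\lambda$ has multiplicity one in $\otimes^kV$, the functor $S_{\nu[k]}$ occurs once in $S_\nu^{\otimes k}$. Let $N_k\subset S_\nu^{\otimes k}$ be the sum of the other isotypic components. Its value on $(\mC^{m|n})^\ast$ is the annihilator of $W_k$. It therefore suffices to prove the identity of polynomial functors
\begin{equation}\label{functor}
N_k=N_{k-1}\otimes S_\nu+S_\nu\otimes N_{k-1}\qquad(k\ge4).
\end{equation}
This can be checked on an even space $U$ of large dimension.

We use induction on the length of the word, the case $\nu=\emptyset$ being trivial. Transposition of partitions is a monoidal autoequivalence of polynomial functors and interchanges the two types of letters. So we may assume that the word starts with a letter $\epsilon$. Let $r$ be maximal such that it starts with $r$ letters $\epsilon$ and $\nu_1=\dots=\nu_r=:a$. Write $\nu=(a^r,\kappa)$. Then $\nu[j]=((ja)^r,\kappa[j])$, where $\kappa[j]$ refers to the rest of the word. We claim that
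\begin{equation}\label{gap}
\kappa[j]_1\le ja-(j-1).
\end{equation}
This is clear for $\kappa=\emptyset$. If the next letter is an $\epsilon$, then $\kappa_1<a$ and $\kappa[j]_1=j\kappa_1$. If it is a $\delta$, the first row of $\kappa$ consists of the top boxes of $t\ge1$ vertical strips and of one horizontal strip of length $b\ge0$. Then $\kappa[j]_1=t+jb$ with $t+b\le a$. This proves \eqref{gap}.

Put $E_j=(\det Q)^{ja}\otimes S_{\kappa[j]}R$, $E=E_1$, $F=E_{k-2}$ and $C=H^0(E)=S_\nu U$. By \eqref{gap} all $E_j$ are admissible, and $F$ is strictly admissible because $k\ge4$. Since $E$ is globally generated, the projection $E^{\otimes j}\to E_j$ induces a non-zero map $C^{\otimes j}\to H^0(E_j)=S_{\nu[j]}U$. This map is surjective with kernel $N_j(U)$. Define
\begin{align*}
L&=\ker(E\otimes F\to E_{k-1}),& K&=\ker(C\otimes F\to E_{k-1}),\\
L'&=\ker(F\otimes E\to E_{k-1}),& K'&=\ker(F\otimes C\to E_{k-1}).
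\end{align*}
By the induction hypothesis for $\kappa$, applied to the fibres of $R$, the kernel of $E\otimes F\otimes E\to E_k$ is $L\otimes E+E\otimes L'$. This gives the exact sequence
\[
0\to D\to(K\otimes C)\oplus(C\otimes K')\to C\otimes F\otimes C\to E_k\to0,
\]
with $D=(K\otimes C)\cap(C\otimes K')$. The filtration of $C\otimes F\otimes C$ by the number of factors in $M$ induces a filtration of $D$. A local splitting $C\otimes\cO=M\oplus E$ shows that its quotients are
\[
M\otimes F\otimes M,\qquad(M\otimes L')\oplus(L\otimes M),\qquad(L\otimes E)\cap(E\otimes L').
\]
The bundles $L$, $L'$ and the last quotient are admissible, being twists of polynomial subfunctors in $R$ of admissible bundles. Lemma \ref{vanishing} gives $H^1(D)=0$. Hence the kernel of $C\otimes H^0(F)\otimes C\to H^0(E_k)$ is $H^0(K)\otimes C+C\otimes H^0(K')$. Taking inverse images in $C^{\otimes k}$ yields \eqref{functor}.
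\end{proof}

\begin{remark}
{\rm The proof also applies to $k=3$ if $\kappa_1<a$ at every step. By \eqref{gap} this is the case for $\nu[j]$ with $j\ge2$. So the ideal of the orbit in $\mathbb{P}(W_j)$ is generated by quadrics for all $j\ge2$.}
\end{remark}

\section{The case of $\osp(m|2n)$}\label{secosp}

\begin{lemma}\label{osptangent}
If $\mg$ is orthosymplectic, then $T_4=T$.
\end{lemma}
\begin{proof}
Otherwise Corollary \ref{tangent} gives a Serre weight $\gamma$ of depth at least $5$ which satisfies \eqref{powers} for $j=2,4$. Up to $\sigma$, it is one of the two exceptions in Theorem \ref{serre}(2). It suffices to show that the simple root $\alpha=\epsilon_m-\delta_n$ is orthogonal to $\lambda$, since then $|\gamma|\le7-3$.

If $x_1+x_2+x_3+x_4=0$, then
\[
x_1^3+x_2^3+x_3^3+x_4^3=-3(x_1+x_2)(x_1+x_3)(x_2+x_3).
\]
The weight $\gamma$ is a sum of four letters with signs. So among any three of these summands there are two whose sum is orthogonal to $\lambda$.

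For $\gamma=2\delta_{n-1}+\epsilon_m-\delta_n$ we take the summands $\delta_{n-1},\delta_{n-1},-\delta_n$. One of the even roots $2\delta_{n-1}$, $\delta_{n-1}-\delta_n$ is orthogonal to $\lambda$. Both involve the simple root $\alpha$, so Lemma \ref{levi} gives $(\lambda,\alpha)=0$.

For $\gamma=e+\epsilon_{m-1}+\epsilon_m-\delta_n$ we take the last three summands. Then $\lambda$ is orthogonal to $\alpha$, to $\epsilon_{m-1}+\epsilon_m$ or to $\epsilon_{m-1}-\delta_n$. In the second case Lemma \ref{levi} applies again. In the third case $\lambda_{\epsilon_{m-1}}+\lambda_{\delta_n}=0$, and dominance forces $\lambda_{\epsilon_{m-1}}=\lambda_{\epsilon_m}=\lambda_{\delta_n}=0$.
\end{proof}

Together with Lemmas \ref{reduction} and \ref{words}, this proves Theorem \ref{main} for $\osp(2m+1|2n)$. In the even case a second fixed point can occur.

\begin{lemma}\label{twin}
Let $\mg=\osp(2m|2n)$ and let $w\notin\mC v$ be a $d$-point. Then $d\le n$, and $w=sv$ for an even linear automorphism $s$ of $V$ which implements $\sigma$.
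\end{lemma}
\begin{proof}
Choose a minimal pair. By Lemma \ref{words} we may assume that the word of $\mb$ contains $\epsilon_m$ and that of $\mb'$ contains $-\epsilon_m$. Delete their longest common initial segment, call the remaining words $u,u'$, and let $y$ be the first letter of $u'$.

Suppose $y\ne-\epsilon_m$. Then $y$ occurs in $u$, and the derivation of \eqref{stop} applies without change. But for $t\ge2$ neither $y$ nor $z_t$ equals $\epsilon_m$. So $\lambda_y,\lambda_{z_t}\ge0$ and \eqref{stop} is impossible. Hence $u'$ starts with $-\epsilon_m$, and by symmetry $u$ starts with $\epsilon_m$.

It follows that $\mb'=\sigma\mb$ and that $S$ consists of the roots $\epsilon_m\pm\delta_j$ with $\delta_j$ in $u$. Lemma \ref{points} gives $d\le n$. By \eqref{distinct}, the coefficient of $\delta_j$ in $2(\lambda-\mu)$ is $0$ or $\pm1$. It is also even, so $\lambda-\mu\in\mC\epsilon_m$. Since $(\mu,\mu)=(\lambda,\lambda)$ and $\mu\ne\lambda$, we get $\mu=\sigma\lambda$. Thus $V$ and its twist by $\sigma$ have the same highest weight for $\mb'$, with even highest weight vectors. This gives $s$.
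\end{proof}

We can now finish the proof of Theorem \ref{main}. For $d=\max(4,n+1)$, Lemma \ref{reduction} applies directly. Suppose that the orbit is not cut out in degree $4$. Then there is a $4$-point $sv$ as in Lemma \ref{twin}. As $s$ is unique up to a scalar, all $4$-points are multiples of $v$ or $sv$. From $(sv)^{\otimes4}\in W_4$ we get $sW_4=W_4$, so $J^4=sJ^4\subset I\cap sI$. The support of $(I\cap sI)/J^4$ is stable under $s$ and does not contain $v$. By Lemma \ref{reduction} this quotient is finite dimensional, which means that $\beta^4_k=W_k+sW_k$ for large $k$.

\section{Sharpness of the bounds}\label{secsharp}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item For $\gl(1|2)$, the word $\epsilon_1\delta_1\delta_2$ and the tensor module $\wedge^2\mC^{1|2}$, the orbit lies on no quadric, and \eqref{cartan} fails for $k=3$. The orbit is not cut out in degree $2$.
\item For $\osp(3|2)$, the word $\delta_1\epsilon_1$ and the typical weight $\lambda=\delta_1+\frac12\epsilon_1$, the orbit is not cut out in degree $3$.
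\item For $\osp(2m|2n)$ with $n\ge2$, the word $\epsilon_1\cdots\epsilon_m\delta_1\cdots\delta_n$ and $\lambda=\epsilon_1+\dots+\epsilon_m$, the orbit is not cut out in degree $n$.
\item For $\gl(n|n)$ with $n\ge2$, the word $\epsilon_1\cdots\epsilon_n\delta_1\cdots\delta_n$ and the representation $\mathfrak{psl}(n|n)$, the ideal $I$ has a minimal generator of degree $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1) and (2) we use that a finite dimensional highest weight module with typical highest weight is irreducible, with dimension given by Kac's formula \cite{Kac}.

(1) Here $\lambda=\epsilon_1+\delta_1$ and $V$ has dimension $2|3$ in our parity convention. For $k\ge2$ the weight $k\lambda$ is typical, and
\[
\dim W_k=4(k+1),\qquad\dim\odot^kV=8k-4.
\]
These numbers agree for $k=2$ and for no larger $k$. So $I_2=0$, while $I_k\ne0$ for all $k\ge3$.

(2) We have $k\lambda+\rho=(k-\frac12)\delta_1+\frac12(k+1)\epsilon_1$. For $k\ne2$ the weight $k\lambda$ is thus typical, and $\dim W_k=4(2k-1)(k+1)$. Under $\mathfrak{sp}(2)\oplus\mathfrak{so}(3)$, the even part of $V$ is $\mC^2\otimes\mC^2$ and the odd part is $\mC\otimes\mC^4$. The representation $V$ is self-dual, so it carries an invariant quadric $q\in I_2$, non-degenerate on $V_\ev$. The Hilbert series of $\odot V^\ast/(q)$ is
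\[
\frac{(1+t)^5}{(1-t)^3}=1+8t+31t^2+80t^3+160t^4+\cdots.
\]
Since $\dim W_3=80$, all elements of $I_3$ are multiples of $q$. Hence $\dim\beta^3_k$ is asymptotic to $16k^2$, whereas $\dim W_k$ is asymptotic to $8k^2$.

(3) The representation $V$ is a subquotient of $\wedge^m\mC^{2m|2n}$. Under the subalgebra $\osp(2|2n)$ on the letters $\epsilon_m,\delta_1,\dots,\delta_n$, the vector $v$ generates the natural representation. Let $w$ be its even vector of weight $\lambda-2\epsilon_m$. For $k\le n$, the element $\prod_{j\le k}Y_{\epsilon_m+\delta_j}Y_{\epsilon_m-\delta_j}$ maps $v^{\otimes k}$ to a non-zero multiple of $w^{\otimes k}$. For $k>n$ the weight $k\lambda-2k\epsilon_m$ does not occur in $W_k$. Indeed, it could only be reached inside $\osp(2|2n)$, by $2k$ of the $2n$ anticommuting operators $Y_{\epsilon_m\pm\delta_j}$. So $w^{\otimes k}\in\beta^n_k\setminus W_k$ for all $k>n$.

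(4) Let $P$ be the bigraded algebra of polynomials on $\mC^{n|n}\oplus\Pi(\mC^{n|n})^\ast$, where $\Pi$ changes parity. We use coordinates $x_i,\theta_i$ on the first summand and $\eta_i,y_i$ on the second, with $x_i,y_i$ even. The pairing is an odd invariant $q=\sum_i(x_i\eta_i+\theta_iy_i)$. Multiplication by $q$ is the Koszul differential of the regular sequence $(x,y)$. As in the homological definition of the Berezinian \cite{Manin}, this gives
\begin{equation}\label{ber}
\ker q=qP\oplus\mC\,\Theta,\qquad\Theta=\prod_i\theta_i\eta_i\in P_{n,n}.
\end{equation}
Up to parity $P_{1,1}\cong\gl(n|n)$, with $q$ the identity matrix. The inclusion $V^\ast\subset P_{1,1}/\mC q$ extends to an equivariant algebra morphism $\psi:\odot V^\ast\to P/qP$. The vector $v$ is evaluation at the point $p$ where $x_1=y_n=1$ and all other coordinates vanish. So $f\in I_k$ if and only if a representative $b\in P_{k,k}$ of $\psi(f)$ satisfies $(Yb)(p)=0$ for all $Y\in\cU(\mg)$.

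This condition is equivalent to $qb=0$. Indeed, $\ker q$ is $\mg$-stable and vanishes at $p$ by \eqref{ber}. Conversely, the hypersurface $q=0$ is smooth at $p$ with tangent space $\mg\cdot p$, both having total dimension $4n-1$. So the condition makes $b$ divisible by $q$ in the completion of $P$ at $p$. Hence $qb=0$, since $q^2=0$ and $P$ embeds in this completion.

By \eqref{ber}, $\psi(I_k)=0$ for $k<n$. The $n$ root vectors $\theta_i\eta_i$ belong to $V^\ast$. Their product $f\in\odot^nV^\ast$ satisfies $\psi(f)=\Theta\ne0$. So $f$ lies in $I_n$, but not in the ideal generated by the $I_k$ with $k<n$.
\end{proof}

\begin{remark}
{\rm Let $\alpha_1,\alpha_2$ be the simple roots in the first two examples. The superfluous tangent directions have weights $\lambda-(\alpha_1+2\alpha_2)$ and $\lambda-(\alpha_1+3\alpha_2)$. They correspond to the Serre relations $(\mathrm{ad}\,X_{\alpha_2})^2X_{\alpha_1}=0$ and $(\mathrm{ad}\,X_{\alpha_2})^3X_{\alpha_1}=0$, in agreement with Lemma \ref{cocycle}.}
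\end{remark}

\section{Joseph-like ideals}\label{secJoseph}

In this section $\mg$ is $\mathfrak{sl}(m|n)$ with $m\ne n$, orthosymplectic or exceptional, and $V=\mg$. We choose $\mb$ such that the highest root $\theta$ is even. We assume that no other simple ideal of $\mg_\ev$ has a highest root $\mu$ with $(\mu,\mu)=(\theta,\theta)$. Up to isomorphism, this only excludes $\osp(4|2n)$ with $\theta$ a root of $\mathfrak{so}(4)$. Identifying $\mg$ with $\mg^\ast$, we view $I\subset\odot\mg$ as the ideal of a minimal nilpotent coadjoint orbit. For this orbit quadrics suffice, and this leads to a version of Garfinkle's characterization \cite{Garfinkle} of the Joseph ideal.

\begin{theorem}\label{joseph}
The orbit of $X_\theta$ is cut out in degree $2$. If $\mathfrak{J}\subset\cU(\mg)$ is a two-sided ideal of infinite codimension with $I_2\subset gr(\mathfrak{J})$, then $gr(\mathfrak{J})$ is a subspace of finite codimension in $I$. Moreover, $\mathfrak{J}$ is contained in exactly one prime ideal $\mathfrak{K}$ of infinite codimension, and $\mathfrak{K}/\mathfrak{J}$ is finite dimensional.
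\end{theorem}
\begin{proof}
For $\alpha$ simple we have $[X_\theta,X_\alpha]=0$, so $2(\alpha,\theta)/(\theta,\theta)\in\mN$. Hence $(\theta,\gamma)\ne0$ whenever $|\gamma|>0$, and $T_2=T$ by Lemma \ref{necessary}. The weight $\mu$ of a $2$-point is zero or the highest root of a simple ideal of $\mg_\ev$, and $(\mu,\mu)=(\theta,\theta)$ by Lemma \ref{points}. So $\mu=\theta$, and Lemma \ref{reduction} gives the first claim.

The zero set of $gr(\mathfrak{J})$ in $\mg_\ev$ is a non-zero invariant cone on which $I_2$ vanishes. It contains a $2$-point by Borel's theorem, and hence contains $X_\theta$. Since $gr(\mathfrak{J})$ is $\mg$-stable, we obtain $J^2\subset gr(\mathfrak{J})\subset I$. This gives the second claim.

The same applies to every ideal $\mathfrak{K}'\supset\mathfrak{J}$ of infinite codimension, so $\mathfrak{K}'/\mathfrak{J}$ is finite dimensional. Such ideals are therefore closed under sums, and there is a largest one $\mathfrak{K}$ because $\cU(\mg)$ is Noetherian. It is prime, since a product of two ideals of finite codimension has finite codimension. If $\mathfrak{K}'$ is prime as well, let $\mathfrak{A}$ be the annihilator of the finite dimensional left module $\mathfrak{K}/\mathfrak{K}'$. Then $\mathfrak{A}\mathfrak{K}\subset\mathfrak{K}'$, and $\mathfrak{A}\not\subset\mathfrak{K}'$ because $\mathfrak{A}$ has finite codimension. Hence $\mathfrak{K}'=\mathfrak{K}$.
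\end{proof}

The theorem applies to both Joseph-like ideals of \cite{CSS}, in every superdimension in which they are defined. It requires no decomposition of $\mg\otimes\mg$, so it applies equally in type $A$ and in the exceptional types.

\end{document}
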